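\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cla}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Maps from the plane to space that preserve the unit distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every map from $\bbR^2$ to $\bbR^3$ that preserves the distance
one preserves all distances. The map is not assumed to be injective,
continuous or measurable. This answers a question of Rassias, and extends the
planar theorem of Beckman and Quarles to a target of larger dimension.

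We regard the map as a coloring of the plane, and adapt an argument of
Jel\'{\i}nek, Kyn\v cl, Stola\v r and Valla about the unit circle around a
point where two colors meet. The passage from measurable maps to arbitrary
maps uses a recent rigidity theorem of OpenAI.
\end{abstract}

\section{Introduction}
A basic question of distance geometry asks how much of a metric is determined
by a single distance. In 1953, Beckman and Quarles~\cite{bq} showed that for
$n\ge2$, a map from $\bbR^n$ to itself that preserves the distance one is an
isometry. The extension of this theorem to other pairs of spaces is known as
the Aleksandrov problem (see the survey~\cite{ras2}). It is poorly understood
even for maps from $\bbR^n$ to $\bbR^m$ with $m>n$.

This paper deals with the first such case, $n=2$ and $m=3$. A \emph{unit pair}
is an ordered pair of points at distance one, and a \emph{unit map} is a map
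that takes unit pairs to unit pairs. An \emph{isometry} is a map that
preserves all distances; it need not be onto.

If the target is large enough, a unit map need not be an isometry. Color the
plane with seven colors so that no unit pair is monochromatic, and send the
color classes to the vertices of a regular simplex with unit edges. This gives
a unit map from $\bbR^2$ to $\bbR^6$ (see Dekster~\cite{dek}). For the
dimensions in between, the answer has been unknown, beginning with the
following problem.

\begin{prob}[Rassias, see \cite{ras1,ras2}]\label{prob}
Is every unit map from $\bbR^2$ to $\bbR^3$ an isometry?
\end{prob}

We show that the answer is positive.

\begin{thm}\label{thm-main}
Every unit map $f\colon\bbR^2\to\bbR^3$ is an isometry.
\end{thm}

The earlier positive results known to us for larger targets need an additional
hypothesis, typically a condition on a second distance \cite{bb,bc}. One
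reason for the difficulty is that $\bbR^3$ contains a regular tetrahedron.
Theorem~\ref{thm-main} therefore contains the fact that every four-coloring of
the plane has a monochromatic unit pair. This was proved for measurable
colorings by Falconer~\cite{fal}, and in general only in 2018 by
de~Grey~\cite{grey}. The same statement for five colors has recently been
proved in~\cite{oai}. These theorems do not settle Problem~\ref{prob}, since
$\bbR^3$ itself needs more than five colors.

Our starting point is the proof by Jel\'{\i}nek, Kyn\v cl, Stola\v r and
Valla~\cite[Section~2]{jksv} that a partition of the plane into a closed set
and an open set contains a monochromatic copy of every triangle. They take two
nearby points of different colors, observe that the unit circle around them is
constrained by both colors, and obtain a contradiction at a point where the
color changes along this circle. For us, the colors are the points of $\bbR^3$.
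Where two values meet, the surrounding unit circle is sent into the
intersection of two unit spheres, which is again a circle. In
Section~\ref{sec-count}, a second change of value turns this into an impossible
equation between roots of unity, and so rules out maps with countably many
values. In Section~\ref{sec-meas}, we compare nearby centers at small scales to
handle all measurable maps, and we then remove the measurability. Only this
last step depends on~\cite{oai}.

We write $e_\theta=(\cos\theta,\sin\theta)$ and
$\tau_\theta=(-\sin\theta,\cos\theta)$, and we identify $\bbR^2$ with $\bbC$
when convenient. The unit circle centered at $x$ is $\cC(x)$. A \emph{walk} is
a sequence of points in which consecutive points form unit pairs. The unit
pairs $(x,x+e_\theta)$ carry the measure $dx\,d\theta$, and walks carry the
analogous measure. The measure on pairs is preserved when we reverse a pair,
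or rotate it by a fixed angle about one of its points. We often use the
following consequence of Fubini's theorem.
\begin{itemize}
\item[(F)] Let $\cP$ be a measurable set of unit pairs. For almost every
$(x,y)\in\cP$, the set $\{x'\in\cC(y);\ (x',y)\in\cP\}$ has positive length in
every neighborhood of $x$.
\end{itemize}

The \emph{lift} of $p\in\bbR^3$ is $\hat p=(1,p,|p|^2)\in\bbR^5$. The symbol
$\perp$ refers to the nondegenerate symmetric form
\[
[(s,p,t),(s',p',t')]=st'+s't-2p\cdot p'-ss'
\]
on $\bbR^5$. The next lemma collects the elementary facts that we need about
the target.

\begin{lem}\label{lem-lift}
The following holds in $\bbR^3$:
\begin{enumerate}[(i)]
\item $|p-q|=1$ if and only if $\hat p\perp\hat q$.
\item The lifts of three distinct points are linearly independent.
\item At most two points are at distance one from three given distinct points.
If the three points lie on a circle of radius one, the only such point is its
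center.
\end{enumerate}
\end{lem}
\begin{proof}
We have $[\hat p,\hat q]=|p-q|^2-1$, which gives (i). Part (ii) is clear for
non-collinear points, and reduces to a Vandermonde determinant for collinear
ones. Three points of a unit sphere lie on a circle of some radius $\rho\le1$.
The center of the sphere is on the axis of this circle, at height
$\pm\sqrt{1-\rho^2}$. This gives (iii).
\end{proof}

\begin{defi}
A \emph{weak unit map} is a locally bounded Borel map $f\colon\bbR^2\to\bbR^3$
such that $|f(x)-f(y)|=1$ for almost every unit pair $(x,y)$. We let $V(x)$ be
the \emph{essential span} of $\hat f$ on $\cC(x)$, that is, the smallest
subspace containing $\hat f(y)$ for almost every $y\in\cC(x)$.
\end{defi}

The space $V(x)$ is the range of the matrix $\int_{\cC(x)}\hat f\hat f^{\,T}$,
so it depends measurably on $x$. For almost every $x$, we have
$\hat f(x)\perp V(x)$.

\section{Maps with countably many values}\label{sec-count}

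This section is devoted to the following theorem.

\begin{thm}\label{thm-count}
No weak unit map has a finite or countable range.
\end{thm}

We first replace measurable color classes by open ones. The use of density
points for such purposes goes back to Falconer~\cite{fal}.

\begin{lem}\label{lem-open}
If there is a weak unit map with at most countable range, then there is a
dense open set $O\subseteq\bbR^2$ and a locally constant unit map
$\varphi\colon O\to\bbR^3$.
\end{lem}
\begin{proof}
Let $f$ be such a map and let $U$ be a nonempty open set. We claim that there
is a disc $B\subseteq U$ and a point $p$ such that $|f(y)-p|=1$ for almost
every $y$ whose circle $\cC(y)$ meets $B$.

Let $k$ be the essential supremum of $\dim V$ on $U$. Choose $x\in U$ such that
$\dim V(x)=k$, $\hat f(x)\perp V(x)$, and almost every point of $\cC(x)$ is a
density point of its level set. The space $V(x)$ has a basis
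$\hat q_1,\dots,\hat q_k$, where each $A_j=f^{-1}(q_j)$ has positive length in
$\cC(x)$. For each $j$, choose two distinct, non-antipodal density points of
$A_j$ on $\cC(x)$.

Let $B$ be the open disc of small radius $r$ around $x$. If $\cC(y)$ meets $B$,
it contains an arc $\gamma$ of length $r$ within distance $2r$ of $x$. Fix $j$.
For one of the two chosen points, say $x+e_{\theta_j}$, the angle between
$\gamma$ and the line spanned by $\tau_{\theta_j}$ is bounded below,
independently of $\gamma$ and $r$. The map
\[
(x',\theta)\mapsto x'+e_\theta,\qquad x'\in\gamma,\quad|\theta-\theta_j|<r,
\]
is then injective, has Jacobian bounded below, and takes values within
distance $3r$ of the density point $x+e_{\theta_j}$. Hence the points
$x'\in\gamma$ for which $A_j\cap\cC(x')$ has length zero form a set of length
$o(r)$, uniformly in $\gamma$. For small $r$, we conclude that
$V(x')\supseteq V(x)$ on a subset of $\gamma$ of positive length.

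For almost every $y$, almost every $x'\in\cC(y)\cap U$ satisfies
$\dim V(x')\le k$ and $\hat f(y)\in V(x')$. If moreover $\cC(y)$ meets $B$, we
get $\hat f(y)\in V(x)$. This proves the claim with $p=f(x)$.

We may assume $r<\frac12$. Redefining $f$ to be $p$ on $B$ then gives another
weak unit map. Run through a countable base of nonempty open sets, and perform
this operation in each set that misses all the discs chosen before it. The
union $O$ of the discs is dense. If there is a unit pair between two of the
discs, then such pairs have positive measure, so the values of the two discs
are at distance one.
\end{proof}

For distinct points $a,b$ with $|a-b|<1$, consider the open crescent
\[
\Lambda(a,b)=\{y;\ |y-a|<1<|y-b|\}.
\]
Regions of this kind are familiar from the work on the chromatic number of the
plane \cite{woo,oai}.

\begin{lem}\label{lem-odd}
Some connected component of $\Lambda(a,b)$ contains a closed walk with an odd
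number of steps.
\end{lem}
\begin{proof}
Let $c$ be the midpoint of $ab$, and let $\gamma$ be the arc of $\cC(c)$ formed
by the directions within $\frac\pi3$ of $a-c$. By the law of cosines,
$\gamma\subseteq\Lambda(a,b)$. Let $\Omega$ be the component containing
$\gamma$. Call two points equivalent if they are joined by a walk in $\Omega$
with an even number of steps.

Each $y\in\gamma$ has a neighbor $y+e_\theta\in\gamma$. Fix a small $s>0$, and
consider the walks from $y$ with steps
$e_\alpha,-e_{\theta+s},e_\beta,-e_{\theta-s}$, where $(\alpha,\beta)$ is close
to $(\theta+s,\theta-s)$. They stay in $\Omega$, and by the inverse function
theorem their endpoints cover a neighborhood of $y$. Thus all the points of
$\gamma$ are equivalent. Since $\gamma$ contains a unit pair, the lemma follows.
\end{proof}

Fix $O$ and $\varphi$ as in Lemma~\ref{lem-open}. For distinct $p,q\in\bbR^3$,
let $\Sigma(p,q)$ be the set of points at distance one from both $p$ and $q$.
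The next proposition is our version of the argument of~\cite{jksv}. By a
continuum we mean a compact connected set with more than one point.

\begin{prop}\label{prop-boundary}
Let $\Omega$ be a connected open set such that $\varphi$ is not constant on
$\Omega\cap O$. Then there is a continuum $K\subseteq\Omega$ of diameter less
than one and distinct values $p,q\in\varphi(\Omega\cap O)$ such that
\[
\varphi(\Lambda(a,b)\cap O)\subseteq\Sigma(p,q)
\quad\text{for all distinct }a,b\in K.
\]
Moreover, $\Sigma(p,q)$ is a circle of radius $1/|1-\zeta|$, where $\zeta\ne1$
is a root of unity of odd order.
\end{prop}
\begin{proof}
For $x\in\bbR^2$, consider the span of the vectors $\hat\varphi(x')$ with
$x'\in O$ and $|x'-x|<r$. It is the same space $W(x)$ for all sufficiently
small $r$. Clearly, $W(x')\subseteq W(x)$ for $x'$ close to $x$. So the set
$Z=\{x;\ \dim W(x)\ge2\}$ is closed, and $\varphi$ extends to a locally constant
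map on its complement. It follows that $Z$ separates $\Omega$. A closed set
without continua has dimension at most zero, and cannot separate a planar
domain \cite[Chapters II and IV]{hw}. Hence $Z\cap\Omega$ contains a continuum.

Choose a point of this continuum where $\dim W$ is smallest, and a
sufficiently small subcontinuum $K$ containing it. Then $W$ is constant on $K$,
and contains the lifts of two distinct values $p,q\in\varphi(\Omega\cap O)$.

Let $y\in\Lambda(a,b)\cap O$ with $a,b\in K$. As $K$ is connected, it contains
a point $x\in\cC(y)$. For every $x'\in O$ close to $x$, the point $y+x'-x$ has
value $\varphi(y)$ and is at distance one from $x'$. Therefore
$\hat\varphi(y)\perp W(x)$, and $\varphi(y)\in\Sigma(p,q)$.

A small translation moves the walk of Lemma~\ref{lem-odd} into $O$. Its image
is an odd closed walk in $\Sigma(p,q)$, which must therefore be a circle, of
some radius $\rho$. A unit step on this circle is a rotation by $\zeta$ or
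$\zeta^{-1}$, where $|\zeta|=1$ and $\rho|1-\zeta|=1$. The closed walk shows
that an odd power of $\zeta$ equals one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Suppose otherwise, and take $O$ and $\varphi$ as above. Since $O$ contains a
unit pair, Proposition~\ref{prop-boundary} applies to the whole plane. It gives
$K$, $p$, $q$ and $\zeta$. Fix distinct $a,b\in K$. The map $\varphi$ is not
constant on the component of $\Lambda(a,b)$ given by Lemma~\ref{lem-odd}. A
second application, in this component, gives $K'$, $p'$, $q'$ and $\zeta'$, with
$p',q'\in\Sigma(p,q)$. Choose distinct $a',b'\in K'$ with $a'\notin\{a,b\}$, and
put
\[
\Delta=\Lambda(a,b)\cup\Lambda(b,a),\qquad
\Delta'=\Lambda(a',b')\cup\Lambda(b',a').
\]

These two open sets intersect. Indeed, near each point of
$\cC(a)\setminus\cC(b)$, one side of $\cC(a)$ belongs to $\Delta$. The circle
$\cC(a')$ crosses $\cC(a)$ at two points, at most one of which lies on
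$\cC(b)$. So an arc of $\cC(a')$ lies in $\Delta$, and this arc is contained in
the closure of $\Delta'$.

Let $s$ be a value of $\varphi$ on $\Delta\cap\Delta'\cap O$. It is at distance
one from $p,q,p'$ and $q'$. Thus $p'$ and $q'$ are the two neighbors of $s$ on
the circle $\Sigma(p,q)$, and
\[
|p'-q'|=\frac{|\zeta-\zeta^{-1}|}{|1-\zeta|}=|1+\zeta|.
\]
The radius of $\Sigma(p',q')$ is consequently
$\sqrt{1-|1+\zeta|^2/4}=|1-\zeta|/2$. It also equals $1/|1-\zeta'|$, so
\[
(1-\zeta)(1-\bar\zeta)(1-\zeta')(1-\bar\zeta')=4.
\]
If $\zeta$ has order $N$, then $\prod_{j=1}^{N-1}(1-\zeta^j)=N$. Hence each
factor on the left divides an odd integer in the ring of algebraic integers.
Then $4$ divides an odd integer, a contradiction.
\end{proof}

\section{Measurable maps}\label{sec-meas}

We say that a function is \emph{piecewise H\"older} on a set if this set is, up
to a null set, a countable union of measurable pieces on each of which the
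function is H\"older continuous with exponent $\frac34$. \emph{Piecewise
Lipschitz} functions are defined in the same way. An \emph{atom} of a function
is a value taken on a set of positive measure.

\begin{defi}
Let $f$ be a weak unit map. A point $x$ is \emph{solid} if $f(x)$ is an atom,
and \emph{loose} otherwise. The \emph{core} of $f$ is the set $X$ of loose
points $x$ such that the loose points have positive length in $\cC(x)$. An
\emph{analytic piece} of $f$ is a real-analytic map $g\colon B\to\bbR^3$ on an
open disc $B$ that agrees with $f$ on a subset of $X$ of positive measure.
\end{defi}

Note that an analytic piece is never constant.

\subsection{The result}

\begin{thm}\label{thm-meas}
Every weak unit map agrees almost everywhere with an isometry.
\end{thm}

The proof has three steps. We deduce from Theorem~\ref{thm-count} that the
core has positive measure. Next, we show that $f$ has an analytic piece.
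Finally, we show that an analytic piece forces $f$ to be an isometry. In the
last part of the section, we derive Theorem~\ref{thm-main}.

\subsection{The proof}

We begin with a regularity lemma. It is in the spirit of the regularity theory
of functional equations~\cite{jar}, and its proof uses the iteration of
Campanato~\cite{cam}.

\begin{lem}\label{lem-reg}
Let $Y\subseteq\bbR^2$, $L\colon Y\to\bbR^k$ and $A\colon\bbR^2\to\bbR^k$ be
measurable, with $A$ locally bounded. Suppose that $A$ has essential span
$\bbR^k$ on $\cC(x)$ for almost every $x\in Y$, and that
\begin{equation}\label{eq-web}
(L(x)-L(x'))\cdot A(y)=0
\end{equation}
for almost every walk $x,y,x'$ with $x,x'\in Y$. Then the following holds:
\begin{enumerate}[(i)]
\item For almost every $x\in Y$ such that $L(x)$ is not an atom of $L$, there
is a nonzero linear map $M\colon\bbR^2\to\bbR^k$ with
\begin{equation}\label{eq-first}
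M\tau_\theta\cdot A(x+e_\theta)=0\quad\text{for almost every }\theta.
\end{equation}
\item $L$ is piecewise H\"older.
\item Suppose that $A$ is piecewise H\"older on a set that contains almost all
of $\cC(x)$ for almost every $x\in Y$. Then $L$ is piecewise Lipschitz.
\end{enumerate}
\end{lem}
\begin{proof}
Write $A_x(\theta)=A(x+e_\theta)$. By Lusin's theorem, it suffices to work on a
compact set $G\subseteq Y$ on which $L$ and $x\mapsto A_x\in L^1(d\theta)$ are
continuous. We may assume that the hypotheses hold at every $x\in G$; in
particular, \eqref{eq-web} holds for almost every walk from $x$ that ends in
$G$. In part (iii), we also require that
$x\mapsto \mathbf 1_P(x+e_\theta)\in L^1(d\theta)$ is continuous on $G$ for each
of the countably many H\"older pieces $P$ of $A$.

Fix a density point of $G$ and take it as the origin. Let $D_r$ be the closed
disc of radius $r$ around it. Call a continuous map $u\colon\bbR^2\to\bbR^k$ a
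\emph{solution} if, for almost every $\theta$, the function $u\cdot A_0(\theta)$
is constant on every line parallel to $\tau_\theta$.

Let $r_n\to0$ and $G_n=r_n^{-1}G$. Given $x_n\in G_n$ with $x_n\to x$, let
\[
x_n(\theta,t)=x_n+r_n^{-1}(e_\theta-e_{\theta-r_nt}).
\]
This parametrizes the rescaled unit circles through $x_n$, and converges
locally in $C^1$ to $x+t\tau_\theta$. In any bounded range of $(\theta,t)$, we
have $x_n(\theta,t)\in G_n$ outside a set of measure $o(1)$.

\begin{cla}\label{cla-limit}
Let $u_n\colon G_n\to\bbR^k$ be measurable, with $|u_n|\le1$ on $G_n\cap D_1$.
Suppose that for every convergent sequence $x_n\in G_n$, the error
\[
\varepsilon_n(\theta,t)=
\bigl(u_n(x_n)-u_n(x_n(\theta,t))\bigr)\cdot A_{r_nx_n}(\theta)
\]
tends to zero locally in measure. Then a subsequence of $u_n$ converges,
uniformly on bounded parts of $G_n$, to a solution $u$. This solution is a
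polynomial whose degree is bounded in terms of $A_0$.
\end{cla}
\begin{proof}
Pass to a subsequence along which $u_n\mathbf 1_{G_n\cap D_1}$ has a weak$^*$
limit $v$ in $L^\infty$. The matrix
\[
S(x)=\iint_{|x+t\tau_\theta|\le1}A_0(\theta)A_0(\theta)^T\,d\theta\,dt
\]
is continuous in $x$ and positive definite on $D_1$. So it is positive definite
on $D_{1+c}$ for some $c>0$.

Let $x_n\to x\in D_{1+c}$. Multiply the definition of $\varepsilon_n$ by
$A_{r_nx_n}(\theta)$, and integrate over the pairs $(\theta,t)$ with
$|t|\le3+c$, $x_n(\theta,t)\in G_n\cap D_1$ and $|\varepsilon_n|\le1$. We get
\[
(S(x)+o(1))\,u_n(x_n)=
\iint A_0(\theta)A_0(\theta)^Tv(x+t\tau_\theta)\,d\theta\,dt+o(1).
\]
To justify the right side, note that a small neighborhood of $t=0$ contributes
little. Elsewhere, $(\theta,t)\mapsto x+t\tau_\theta$ is a local
diffeomorphism, so after a change of variables $u_n$ is integrated against
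functions that converge in $L^1$.

Thus $u_n(x_n)$ has a limit $u(x)$ that depends only on $x$. As every $x$ is a
limit of points $x_n\in G_n$, it follows that $u$ is continuous and the
convergence is uniform on $D_{1+c}$. Also $|u|\le C$ there, with $C$ depending
only on $A_0$. We repeat the argument on the discs of radii $(1+c)^j$, with the
same constants by scaling. This extends $u$ to the plane, with
$|u(x)|=O(1+|x|^N)$ for some $N=N(A_0)$.

Letting $n\to\infty$ in $\varepsilon_n$, for a countable dense set of points
$x$, shows that $u$ is a solution. Its Fourier transform $\mathcal Fu$, a
tempered distribution, satisfies
$(\xi\cdot\tau_\theta)\,\mathcal Fu(\xi)\cdot A_0(\theta)=0$ for almost every
$\theta$. Given $\xi_0\ne0$, we can choose $k$ such angles with
$\xi_0\cdot\tau_\theta\ne0$ and with independent vectors $A_0(\theta)$. Hence
$\mathcal Fu$ is supported at the origin, and $u$ is a polynomial of degree at
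most $N$.
\end{proof}

The derivatives and the homogeneous parts of a polynomial solution are again
solutions. Let $\omega(r)$ be the maximum of $|L-L(0)|$ on $G\cap D_r$. If
$\omega(r)=0$ for some $r>0$, then $L(0)$ is an atom and the bounds on $\omega$
below are trivial. Otherwise, the claim applies, with zero error, to
\[
u_n(x)=\frac{L(r_nx)-L(0)}{\omega(r_n)}.
\]
The limit satisfies $u(0)=0$ and $\max_{D_1}|u|=1$. Some derivative of $u$, of
order zero or more, has degree exactly one. Its linear part $M$ proves (i).

Because the degrees are bounded, there is a constant $C$ such that each limit
$u$ in the claim satisfies $|u(x)-u(0)|\le C|x|$ and
$|u(x)-u(0)-Du(0)x|\le C|x|^2$ on $D_1$. Fix $0<\kappa<1$ with
$C\kappa<\kappa^{3/4}$. Then $\omega(\kappa r)\le\kappa^{3/4}\omega(r)$ for all
small $r$, since a sequence of exceptions would contradict the claim. Hence
$\omega(r)=O(r^{3/4})$. So almost every $x\in G$ satisfies, for some integer
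$m$, the inequality $|L(x')-L(x)|\le m|x'-x|^{3/4}$ for all $x'\in G$. Sorting
the points by $m$ proves (ii).

For (iii), let $P_r$ be an affine solution minimizing
$E(r)=\max_{G\cap D_r}|L-P_r|$. Since $E(r)\le\omega(r)$ and the origin is a
density point, $\|DP_r\|=O(r^{-1/4})$. Put
\[
u_n(x)=\frac{(L-P_{r_n})(r_nx)}{E(r_n)+r_n^{5/4}}.
\]
Only $P_{r_n}$ contributes to the error. We have
$x_n(\theta,t)=x_n+t\tau_\theta+O(r_n)$ and
$DP_{r_n}\tau_\theta\cdot A_0(\theta)=0$, so
\[
\varepsilon_n=O\bigl(r_n^{-1/2}
(|A_{r_nx_n}(\theta)-A_0(\theta)|+r_n)\bigr).
\]
For large $m$ and then large $n$, the points $e_\theta$ and $r_nx_n+e_\theta$
lie in a common piece among the first $m$ H\"older pieces of $A$, except for a
set of angles of arbitrarily small measure. For the remaining angles,
$\varepsilon_n=O_m(r_n^{1/4})$. So the claim applies. Since
$C\kappa^2<\kappa^{3/2}$, subtracting the affine part of the limit shows that
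\[
E(\kappa r)\le\kappa^{3/2}\bigl(E(r)+r^{5/4}\bigr)
\]
for all small $r$. Thus $E(r)=O(r^{5/4})$, and
$\|DP_{\kappa r}-DP_r\|=O(r^{1/4})$. Summing over the scales, we see that $DP_r$
is bounded. Hence $\omega(r)=O(r)$, and (iii) follows in the same way as (ii).
\end{proof}

For the rest of this subsection, $f$ is a fixed weak unit map with core $X$.

\begin{lem}\label{lem-core}
The core has positive measure. For almost every $x\in X$, the following holds:
\begin{enumerate}[(i)]
\item Almost every point of $\cC(x)$ is solid or belongs to $X$.
\item The triples of points of $\cC(x)$ with three distinct values have
positive measure. In particular, $\dim V(x)\in\{3,4\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $X$ is null. Then for almost every loose $x$, the space $V(x)$ is
spanned by lifts of atoms, and $\hat f(x)\perp V(x)$. Only countably many
spaces $V$ arise in this way. For each of them choose one point $p_V$ with
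$\hat p_V\perp V$, and replace $f(x)$ by $p_{V(x)}$. Almost no unit pair has two
loose points. So, after a change on a null set, we obtain a weak unit map with
at most countable range, contrary to Theorem~\ref{thm-count}.

Part (i) is (F), applied to the pairs of loose points. For (ii), the pairs of
loose points $y,y'$ with $f(y)=f(y')$ form a null subset of $\bbR^4$. The map
$(x,\theta,\theta')\mapsto(x+e_\theta,x+e_{\theta'})$ is a local diffeomorphism
almost everywhere. Hence for almost every $x$, almost every two loose points of
$\cC(x)$ have different values.
\end{proof}

Call a point $x$ \emph{tame} if there is a semialgebraic subset of
$\cC(x)\times\bbR^3$, with finite fibers over $\cC(x)$, that contains $(y,f(y))$
for almost every $y\in\cC(x)$.

\begin{lem}\label{lem-tame}
The core contains a set of positive measure consisting of tame points.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-lift}(ii), it suffices to place $\hat f(x+e_\theta)$, for
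almost every $\theta$, in a two-dimensional space that depends
semialgebraically on $e_\theta$. We distinguish two cases.

\emph{Case 1: $\dim V(x)=3$ on a subset of $X$ of positive measure.} On a
smaller set $Y$ of positive measure, $V(x)$ is the graph of a linear map from a
fixed coordinate subspace $\bbR^3$ to the remaining two coordinates. Let
$A(y)$ be the projection of $\hat f(y)$ to this $\bbR^3$. Each of the two rows
$L(x)$ of the linear map satisfies the hypotheses of Lemma~\ref{lem-reg},
because $L(x)\cdot A(y)$ is a coordinate of $\hat f(y)$.

The space $V(x)$ leaves at most two possibilities for $f(x)$, and $Y$ consists
of loose points. Therefore $V$ has no atoms on $Y$. So for almost every
$x\in Y$, at least one of the two rows takes a value that is not an atom, and
\eqref{eq-first} holds with some $M\ne0$. Whenever $M\tau_\theta\neq0$, this
equation defines a two-dimensional subspace of $V(x)$.

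\emph{Case 2: $\dim V(x)=4$ almost everywhere on $X$.} Put
\[
L(x)=(1-|f(x)|^2,\,2f(x)),\qquad A(y)=(1,f(y)).
\]
Then $L(x)\cdot A(y)=|f(y)|^2$ for almost every unit pair. The space $V(x)$ is
the graph of $L(x)$, and Lemma~\ref{lem-reg} applies with $Y=X$. By its part
(ii), $f$ is piecewise H\"older on $X$. It is piecewise constant on the solid
points. By Lemma~\ref{lem-core}(i) and Lemma~\ref{lem-reg}(iii), $f$ is
piecewise Lipschitz on the union of these two sets.

For almost every $x\in X$, the system \eqref{eq-first} has a nonzero solution
$M$. It is a linear system in eight unknowns, so it is equivalent to its
equations at $\theta_1,\dots,\theta_8$, for a set of $8$-tuples of positive
measure. By Fubini's theorem, one $8$-tuple works for a set of points $x$ of
positive measure, and we may require that the points $x+e_{\theta_j}$ are solid
or in $X$. The coefficients of these eight equations are piecewise Lipschitz
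in $x$. By Cramer's rule, on a set $Y\subseteq X$ of positive measure there is
a Lipschitz choice of a nonzero solution $M(x)$. Extend it to a Lipschitz
function on the plane. On $Y$ it has rank two, as otherwise \eqref{eq-first}
would confine $A$ to a hyperplane on $\cC(x)$.

Now fix $y$, let $x=y-e_\theta$, and differentiate the equation
$M(x)\tau_\theta\cdot A(y)=0$ in $\theta$. By Rademacher's theorem and (F),
this is legitimate for almost every unit pair with $x\in Y$. It gives
\[
\bigl((\partial_{\tau_\theta}M)\tau_\theta+Me_\theta\bigr)\cdot A(x+e_\theta)=0.
\]
For fixed $x$, the exterior product of the coefficient vectors of our two
equations is the trigonometric polynomial
\[
M\tau_\theta\wedge(\partial_{\tau_\theta}M)\tau_\theta
+M\tau_\theta\wedge Me_\theta.
\]
The first term changes sign under $\theta\mapsto\theta+\pi$, and the second is
a nonzero constant. So for all but finitely many $\theta$, the two equations
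are independent and define a two-dimensional subspace of $V(x)$.
\end{proof}

\begin{lem}\label{lem-piece}
The map $f$ has an analytic piece.
\end{lem}
\begin{proof}
Let $Y$ be the set from Lemma~\ref{lem-tame}. Consider triples of walks
$x,y_j,x_j$ $(j=1,2,3)$ such that $x,x_j\in Y$ and the values $f(y_j)$ are
distinct and at distance one from $f(x)$. By Lemma~\ref{lem-core}(ii) and (F),
these triples have positive measure. The points $x,x_1,x_2,x_3$ are local
coordinates for almost all of them. So we may fix $x_1,x_2,x_3$ in such a way
that the possible points $x$ form a set of positive measure.

The unit circles centered in a subset of $\cC(x_j)$ of length zero cover a null
set. Hence for almost every such $x$, each $(y_j,f(y_j))$ lies in the
semialgebraic set attached to $x_j$. Given $x$, there are at most two choices
for each $y_j$, then finitely many for each $f(y_j)$, and then at most two for
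$f(x)$, by Lemma~\ref{lem-lift}(iii). So the graph of $f$ over a subset of $X$
of positive measure lies in a semialgebraic set with finite fibers. Outside a
null set of points $x$, such a set is a finite union of graphs of analytic
maps over open sets \cite[Section~2.9]{bcr}.
\end{proof}

To determine the analytic pieces, we need two more lemmas.

\begin{lem}\label{lem-rational}
Let $H$ be a rational map from $\bbR^2$ to $\bbR^3$ such that $|H(x)-H(y)|=1$
on a set of unit pairs of positive measure. Then $H$ is an isometry.
\end{lem}
\begin{proof}
We complexify, extending all the forms bilinearly. The complex unit pairs form
an irreducible variety, so the relation holds on all of it. Clearing the
denominators of $\hat H$, we get a polynomial vector
$\Phi=(\Phi_0,\Phi',\Phi_4)$ whose five entries have no common factor. It
satisfies $\Phi_0\Phi_4=\Phi'\cdot\Phi'$, and $\Phi(x)\perp\Phi(y)$ for every
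complex unit pair.

Suppose that $H$ is not a polynomial. Then $\{\Phi_0=0\}$ is a curve in
$\bbC^2$. All but finitely many of its points $x$ satisfy $\Phi(x)\ne0$ and
$\cC(x)\not\subseteq\{\Phi_0=0\}$. Fix such a point and put $v=\Phi'(x)$. Then
$v\cdot v=0$, and $2v\cdot H(y)=\Phi_4(x)$ on the complex circle $\cC(x)$. In
particular, $v\ne0$.

On the plane $\{w\in\bbC^3;\ v\cdot w=0\}$, the quadratic form $w\cdot w$ has
rank one, so it equals $\ell(w)^2$ for a linear form $\ell$ on $\bbC^3$. Let
$R$ be the rotation of $\cC(x)$ by $\frac\pi3$. The rational function
$\ell(H(Ry))-\ell(H(y))$ on the irreducible curve $\cC(x)$ has square one, so it
is constantly $1$ or constantly $-1$. But its sum over
$y,Ry,\dots,R^5y$ is zero, a contradiction.

Thus $H$ is a polynomial unit map. It grows at most linearly, so it is affine,
and an affine unit map is an isometry.
\end{proof}

By a \emph{M\"obius map} we mean a M\"obius transformation of the plane,
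possibly reversing the orientation, followed by an isometry into $\bbR^3$ or
by an inverse stereographic projection onto a sphere. Such a map is conformal.
Its coordinates are quotients, with a common denominator, of linear
combinations of $1,x_1,x_2,|x|^2$.

\begin{lem}\label{lem-mob}
Let $g\colon B\to\bbR^3$ be an analytic embedding of an open disc that sends
every arc $\cC(y)\cap B$ into a circle or a line. Then $g$ is a M\"obius map.
\end{lem}
\begin{proof}
Take two unit circles $\cC$, $\cC'$ that cross at two points of $B$. The lifts
of their images span two three-dimensional spaces that share a two-dimensional
subspace. Let $W$ be their sum. A unit circle close to $\cC$ that passes through
a third point of $\cC\cap B$ meets $(\cC\cup\cC')\cap B$ in at least three
points. By Lemma~\ref{lem-lift}(ii), the lifts of its image lie in $W$. These
circles sweep out an open set, so $\hat g(B)\subseteq W$. Since $\dim W\le4$,
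the image of $g$ lies in a sphere or a plane. After a stereographic projection,
we may regard $g$ locally as a complex-valued function.

A regular curve $\gamma(t)$ in a circle or a line has a real Schwarzian
derivative $\gamma'''/\gamma'-\frac32(\gamma''/\gamma')^2$. Apply this at $t=0$
to $\gamma(t)=g(x+u-ue^{it})$, where $|u|=1$. We obtain a rational function
$s(u)$ that is real on the unit circle. Its poles are therefore symmetric under
$u\mapsto1/\bar u$. With $\alpha=g_z(x)$ and $\beta=g_{\bar z}(x)$, we have
$|\alpha|\ne|\beta|$ and
\[
\gamma'(0)=-i(\alpha u-\beta/u),\qquad
\gamma''(0)=\alpha u+\beta/u+(\text{an even function of }u).
\]
Suppose that $\alpha\beta\ne0$, and let $\pm u_0$ be the roots of
$u^2=\beta/\alpha$. Since $\alpha u_0+\beta/u_0\ne0$, the value $\gamma''(0)$ is
nonzero for at least one of them, and this root is a pole of $s$. But all the
poles lie in $\{0,\infty,\pm u_0\}$, and $|u_0|\ne1$. This contradicts the
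symmetry.

So $g$ or $\bar g$ is holomorphic; assume that $g$ is. Then
$s(u)=\frac12-u^2Sg(x)$, where $Sg$ is the Schwarzian derivative of $g$. As
$s$ is real on the unit circle, $Sg=0$, and $g$ is a M\"obius map.
\end{proof}

\begin{lem}\label{lem-local}
The map $f$ agrees with an isometry on a set of positive measure.
\end{lem}
\begin{proof}
Let $g\colon B\to\bbR^3$ be an analytic piece, and let $Y$ be the part of
$X\cap B$ where $f=g$. By (F) and analyticity, almost every unit pair $(x,y)$
with $x\in Y$ satisfies
\begin{equation}\label{eq-arc}
|f(y)-g(x')|=1\quad\text{for all }x'\in\cC(y)\cap B.
\end{equation}
For $x\in B$, let $U(x,\theta)$ be the span of $\hat g$ on the arc
$\cC(x+e_\theta)\cap B$. It is spanned by the derivatives of $\hat g$ along this
arc at $x$. These derivatives are trigonometric polynomials in $\theta$, with
coefficients analytic in $x$. So $\dim U$ attains its maximum almost
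everywhere; we call this maximum the \emph{type} of $g$. The type is at least
$3$ because $g$ is not constant, and at most $4$ by \eqref{eq-arc}.

\emph{Case 1: some piece $g$ has type $4$.} By \eqref{eq-arc} and Cramer's
rule, $f(x+e_\theta)=h(x,\theta)$ for almost all $x\in Y$ and $\theta$, where
$h$ is a quotient of analytic functions and is rational in $e_\theta$. As $h$
is determined by $U$, near a generic $(x_1,\theta_1)$ we have
$h(x,\theta)=H(x+e_\theta)$ for an analytic map $H$.

Put $x_0=x_1-e_{\theta_1}$. For unit complex numbers $u,v$ close to
$e_{\theta_1}$, the map $H(x_0+u+v)$ is analytic, symmetric, and rational in
$v$. An analytic function that is rational in each variable separately is
rational \cite[Chapter~IX]{bm}. By symmetry, our map is a rational function of
$w=u+v$ and $uv=w/\bar w$. Hence $H$ is rational.

By analytic continuation, $h(x,\theta)=H(x+e_\theta)$ for almost all $x\in B$
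and $\theta$. So $f=H$ almost everywhere on $\cC(x)$, for almost every $x\in Y$.
The unit pairs $(x+e_\theta,x+e_{\theta+\pi/3})$ with $x\in Y$ have positive
measure, and Lemma~\ref{lem-rational} shows that $H$ is an isometry.

\emph{Case 2: all the pieces have type $3$.} Let $g_0$ be a piece, with
corresponding set $Y_0$. The unit pairs $(x,y)\in Y_0\times X$ have positive
measure. Near almost every such pair, the image of the arc $\cC(y)\cap B$ lies on
a circle that depends analytically on $y$. By \eqref{eq-arc}, the point $f(y)$
is on the axis of this circle, at height $\pm\sqrt{1-\rho(y)^2}$, where
$\rho(y)$ is the radius. Both choices are locally analytic outside a null set.
We thus obtain a piece $g_1$, with corresponding set $Y_1$, and a set
$\cP\subseteq Y_0\times Y_1$ of unit pairs of positive measure on which
\begin{equation}\label{eq-pair}
|g_0(x)-g_1(y)|=1.
\end{equation}
We work near a generic density point of $\cP$. There, \eqref{eq-pair} holds
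for all unit pairs, and $g_0$ and $g_1$ have constant rank.

If $g_0$ had rank one, the images of the nearby arcs $\cC(y)$ would share a
common arc, and $g_1$ would be constant by Lemma~\ref{lem-lift}(iii). The same
applies with $g_0$ and $g_1$ exchanged. So both maps are local embeddings, and
by Lemma~\ref{lem-mob} they are M\"obius maps.

Fix $x$ and put $n(\theta)=g_1(x+e_\theta)-g_0(x)$. Differentiating
\eqref{eq-pair} along $\cC(y)$ gives $n(\theta)\cdot Dg_0(x)\tau_\theta=0$.
Choose orthonormal coordinates in which $Dg_0(x)$ is a multiple of the
inclusion of $\bbR^2$ in $\bbR^2\times\bbR$. Then $n=(w,m)/d$, where
$w(\theta)\in\bbR^2$, $m$ and $d$ are real trigonometric polynomials of degree
at most one. The identity $w\cdot\tau_\theta=0$ forces $w=\lambda e_\theta$ for
a constant $\lambda$, which is nonzero because $n$ is not constant. Now $|n|=1$
reads $(d-m)(d+m)=\lambda^2$, so $d$ and $m$ are constant.

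Thus $|n'(\theta)|$ is constant, which means that the conformal factor of
$g_1$ is constant along $\cC(x)$. As $x$ varies, these circles pass through each
point in several directions. So the factor is a constant $c$, and $g_1$ is a
similarity onto a plane. By \eqref{eq-pair}, we get $g_0=g_1+s\nu$, where $\nu$
is a unit normal of this plane and $s^2=1-c^2$.

Finally, complete a typical pair in $\cP$ to an equilateral triangle with third
vertex $z$. By \eqref{eq-arc}, the point $f(z)$ is at distance one from both
circles $g_1(\cC(z))$ and $g_0(\cC(z))$. Its height above the plane therefore
lies in $\{-s,s\}\cap\{0,2s\}$. Hence $s=0$, and $g_1$ is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-meas}]
Let $I$ be the isometry from Lemma~\ref{lem-local}, and let $Y=\{f=I\}$. By
(F), for almost every unit pair $(x,y)$ with $x\in Y$, the point $f(y)$ is at
distance one from three points of the circle $I(\cC(y))$. By
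Lemma~\ref{lem-lift}(iii), $y\in Y$. So $Y+e_\theta\subseteq Y$ up to a null
set for almost every $\theta$, and for every $\theta$ by the continuity of
translations in $L^1_{\rm loc}$. The unit vectors generate the plane, so the
complement of $Y$ is null.
\end{proof}

\subsection{Arbitrary maps}

Let $\bbA\subseteq\bbC$ be the additive group of algebraic numbers, with the
discrete topology, and let $\bbU=\{u\in\bbA;\ |u|=1\}$. The group $\bbU$ acts by
rotations on $\bbA$ and on its compact dual group. Call a character of $\bbA$
\emph{Euclidean} if it has the form $z\mapsto e^{i\xi\cdot z}$ with
$\xi\in\bbR^2$. We use the following rigidity theorem.

\begin{thm}[OpenAI \cite{oai}]\label{thm-oai}
A $\bbU$-invariant Borel probability measure on the dual group of $\bbA$ that
gives measure zero to the set of Euclidean characters is the Haar measure.
\end{thm}

The proof of the next proposition follows the transfer of colorings
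in~\cite{oai}. We add a record of the position in the plane, and a limit over
finer and finer colorings.

\begin{prop}\label{prop-transfer}
For every unit map $f\colon\bbR^2\to\bbR^3$, there is a weak unit map $f^*$
such that $(x,f^*(x))$ lies in the closure of the graph of $f$ for almost
every~$x$.
\end{prop}
\begin{proof}
Two points at distance at most two have a common neighbor, so
\begin{equation}\label{eq-two}
|f(x)-f(y)|\le2\quad\text{whenever }|x-y|\le2.
\end{equation}
In particular, $f$ is locally bounded. For large $n$, partition $[-n,n)^2$ into
finitely many sets $Q_i$ such that $Q_i$ and $f(Q_i)$ have diameter less than
$\frac1n$. Choose $z_i\in Q_i$, and extend the partition to a
$2n\bbZ^2$-periodic coloring $\chi$. Call two colors \emph{adjacent} if they
are the colors of some unit pair.

To each motion $g(z)=a+uz$ with $a\in\bbA$ and $u\in\bbU$, assign the triple
$(\chi\circ g|_{\bbA},\ a\bmod2n\bbZ^2,\ u)$. Let $\Omega$ be the compact closure
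of these triples in the product topology. The motions act on $\Omega$ by
$(\chi',t,\rho)\mapsto(\chi'\circ g,t+\rho a,\rho u)$. They form a solvable
group, so $\Omega$ has an invariant probability measure. Let $T_a$ be the
unitary operator on $L^2(\Omega)$ induced by the translation by $a$.

Let $\mathcal H$ be the space of vectors $v$ for which $a\mapsto T_av$ is
continuous in the Euclidean topology. It is a closed sublattice containing the
constants, so the orthogonal projection $P$ onto it is a conditional
expectation. This projection commutes with the motions. By Bochner's theorem,
$\mathcal H$ is the spectral subspace of the Euclidean characters. On
$\mathcal H$, the operators $T_a$ extend continuously to all $a\in\bbR^2$.

Let $v_i$ be the indicator of the event $\chi'(0)=i$. Any linear combination
$w$ of the vectors $v_i-Pv_i$ is $\bbU$-invariant and orthogonal to
$\mathcal H$. By Theorem~\ref{thm-oai}, its spectral measure is a multiple of
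the Haar measure, so $\langle w,T_aw\rangle=0$ for $a\ne0$. By polarization,
\[
\langle Pv_i,T_uPv_j\rangle=\langle v_i,T_uv_j\rangle=0
\]
whenever $u\in\bbU$ and the colors $i,j$ are not adjacent. By continuity, the
left side vanishes for all unit vectors $u$.

Take jointly measurable versions of the functions $T_xPv_i$, evaluate them at a
typical $(\chi',t,\rho)\in\Omega$, and use $t+\rho x$ as the new variable. We
get measurable functions $p_i\ge0$ on the plane with $\sum p_i=1$ almost
everywhere, such that $p_i(x)p_j(y)=0$ for almost every unit pair unless $i$
and $j$ are adjacent. Moreover, $p_i$ vanishes almost everywhere outside the
$\frac2n$-neighborhood of $z_i+2n\bbZ^2$. Indeed, $v_i\le\psi(t)$ for a
continuous periodic function $\psi$ supported in this neighborhood. Since
$\psi(t)\in\mathcal H$, we get $T_xPv_i\le\psi(t+\rho x)$.

Put $f_n(x)=f(z_i)$, where $i$ is the first index with $p_i(x)>0$. In the square
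$[4-n,n-4]^2$, almost every point $(x,f_n(x))$ is within $\frac2n$ of the graph
of $f$, and almost every unit pair satisfies
$\bigl||f_n(x)-f_n(y)|-1\bigr|\le\frac2n$.

Along a subsequence, the measures $dx\,\delta_{f_n(x)}$ converge vaguely to a
measure $dx\,\mu_x$, where the $\mu_x$ are probability measures on $\bbR^3$. The
limit is supported in the closure of the graph of $f$. Let $\psi_1,\psi_2\ge0$
be continuous functions on $\bbR^3$ with compact supports, with no unit pair
between the supports, and let $D$ be a disc. For large $n$,
\[
\int_D\int_0^{2\pi}\psi_1(f_n(x))\,\psi_2(f_n(x+e_\theta))\,d\theta\,dx=0.
\]
The Fourier transform of the measure on the unit circle tends to zero, so
averaging over unit circles is a compact operator between the $L^2$ spaces of
bounded sets. The identity therefore passes to the weak limits
$\int\psi_j\,d\mu_x$. Using a countable family of functions $\psi_1,\psi_2$, we
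conclude that for almost every unit pair $(x,y)$, each point of the support of
$\mu_x$ is at distance one from each point of the support of $\mu_y$. We let
$f^*(x)$ be the lexicographically smallest point of the support of $\mu_x$,
modified on a null set if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-transfer} and Theorem~\ref{thm-meas}, the closure of
the graph of $f$ contains the graph of an isometry $I$. Fix $x\in\bbR^2$. From
\eqref{eq-two} we obtain $|f(x)-I(y)|\le2$ whenever $|x-y|<2$, and by
continuity also when $|x-y|=2$. The closed balls of radius two around
$I(x+2e_0)$ and $I(x-2e_0)$ have only the point $I(x)$ in common. Hence
$f(x)=I(x)$.
\end{proof}

\section{Concluding remarks}

The smallest $m$ for which some unit map from $\bbR^2$ to $\bbR^m$ is not an
isometry is now known to be $4$, $5$ or $6$. We do not decide which. The
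analogue of Theorem~\ref{thm-main} for $\bbR^4$ would contain the theorem
of~\cite{oai} that the plane is not five-colorable. The analogue for $\bbR^5$
would show that the chromatic number of the plane is seven. Our argument does
not apply to these targets, because two unit spheres then meet in more than a
circle.

Theorem~\ref{thm-oai}, which at present is available as a preprint, is used
only in Proposition~\ref{prop-transfer}. For a Lebesgue measurable unit map,
one may take $f^*$ to be a Borel version of $f$, so in this case
Theorem~\ref{thm-main} is independent of it.

\end{document}
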